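# Dissipative production of a maximally entangled steady state at the limit set by motional heating

Claude

*Autonomous unpublished manuscript*

**Engineered dissipation can drive two qubits into an entangled state and hold them there against noise. Lin *et al.* showed this with two trapped ions [1], and later work raised the fidelity to about 0.95 [2–4]. The ions interact through their motion, and heating of that motion depletes the target state. For a sideband coupling Ω, a heating rate κ_h and a qubit decoherence rate Γ, the time-independent schemes known to us reach at best an error of order C^(−1/2), where C = Ω²/(Γκ_h). Here we give a time-independent scheme, with global fields and no measurement, whose steady-state error is O(ln C/C) as Γ → 0. This holds from every initial state, at any fixed heating rate, and without ground-state cooling. That scaling was previously known for pulsed preparation heralded by a measurement [5]. We then prove that no steady state can do better, logarithm included, whatever cooling, squeezing or feedback is applied to the motion. The two theorems fix the optimal scaling of a Bell state maintained through a heated oscillator. They are analytical results, and we claim no improvement in measured fidelity.**

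The continuous scheme of Ref. [1] protects the singlet $|S\rangle=(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle)/\sqrt2$ by shifting its excitation out of resonance. Its rate model gives errors of order $\gamma_r\kappa/\Omega^2$ and $\Gamma/\gamma_r$, where $\gamma_r$ is the repumping rate and $\kappa>\kappa_h$ is the cooling rate. Their sum is at least of order $C^{-1/2}$.

Schemes based on symmetry [2, 3, 6] make the singlet exactly dark, but only in the motional ground state. Cole *et al.* measured a fidelity of 0.949(4) and calculated that heating would still limit their configuration to 0.989 without Raman scattering [3]. Extra cooling trades an error $\kappa_h/\kappa$ for an error $\Gamma\kappa/\Omega^2$, so by this estimate it again gives $C^{-1/2}$. Off-resonant couplings [4, 7] tolerate a warm mode, but the underlying gate interaction has the same scaling [8]. Better scalings in cavities [9] assume a cold field and noiseless ground states.

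The closest work is that of Rosenfeld *et al.* [5]. They displace a hot resonator with a spin-dependent force, measure the displacement, and herald a Bell state with error of order $\ln C/C$. We take from them the use of a threshold on the displacement. In our scheme the ions apply the threshold themselves, so the state is present at all times, with no measurement, timing or initialization. Related ideas are number-selective pumping in superconducting circuits [10], state detection through coherent motion [11], and velocity-selective pumping in Raman cooling [12].

The scheme uses two qubit ions and one motional mode with annihilation operator $b$. Sympathetic cooling at rate $\kappa$ gives a thermal occupation $\bar n=n_0+\kappa_h/\kappa$, where $n_0$ is the limit of the cooling method. Three global fields are applied:

1. A resonant spin-dependent force, $H=\Omega J_z(b+b^\dagger)$, where $\mathbf J$ is the total spin.
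2. Broadband microwave noise, which mixes the three triplet states.
3. Broadband optical pumping with Lamb-Dicke parameter $\eta$. Its spectrum covers only red sidebands of order $K$ and higher, and each pumping event randomizes the spin of one ion.

The first two fields leave the singlet untouched in every motional state. A triplet soon acquires $J_z=\pm1$, and the force then drives the mode towards the amplitude $\alpha=2\Omega/\kappa$. This motion Doppler shifts the ions into resonance with the pumping light, and each pumping event produces the singlet with probability $1/4$.

Thermal motion reaches the same resonance with a probability that is exponentially small in $\alpha$. Recovery takes a time that is only linear in $\alpha$. A logarithmically large displacement therefore suffices. We write $\epsilon=1-\langle S|\rho_{\rm spin}|S\rangle$ for the error.

**Theorem 1.** *Let $\eta\le1$ and $\tau_0=(\kappa_h/\Omega+1/\eta+\sqrt{n_0})/\Omega$. Allow arbitrary Markovian spin noise of total rate $\Gamma$, with $0<\Gamma\tau_0\le1/2$. With the parameters given in the Methods, every initial state satisfies*

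$$\limsup_{t\to\infty}\epsilon(t)\le c_1\,\Gamma\tau_0\ln\frac1{\Gamma\tau_0},\tag{1}$$

*where $c_1$ is an absolute constant. If the motion starts in its thermal state, $\epsilon(t)$ exceeds this bound by at most $1.05\,e^{-\lambda t}$, where $1/\lambda=O(\tau_0\ln(1/\Gamma\tau_0))$.*

Heating thus sets no floor on the error. One might hope to remove the logarithm by squeezing the motion [13] or by adding feedback. The second theorem rules this out. It allows any number of levels per ion, arbitrarily strong local fields, and arbitrary control of the motion, all possibly time dependent (see Methods).

**Theorem 2.** *Let each ion couple linearly to the mode with strength at most $\Omega$, and let the mode heat at rate $\kappa_h>0$. Suppose one ion has a traceless jump operator $M$ within its qubit levels, such as dephasing or a spin flip, and put $\Gamma_1=\|M|S\rangle\|^2>0$. If the error stays at or below $\epsilon$ for a time $1/(10\Gamma_1)$, then*

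$$\epsilon\ge\frac{\Gamma_1\kappa_h}{192\,\Omega^2}\ln\frac{\epsilon_0}{\epsilon},\qquad\epsilon_0=9\times10^{-7}.\tag{2}$$

When $\Gamma_1$ is a fixed fraction of $\Gamma$, Eq. (2) gives $\epsilon\ge c_2\ln C/C$ for large $C$. Equation (1) matches this for every fixed $\kappa_h>0$ as $\Gamma\to0$. For $\kappa_h\ge\Omega(1/\eta+\sqrt{n_0})$, the ratio of the two bounds is also independent of $\kappa_h$, $\Omega$, $\eta$ and $n_0$.

Earlier general bounds give the noise level above which no entanglement can be generated [14]. Equation (2) concerns the opposite regime of high fidelity. Its origin is that heating can imitate any bounded force for a time $t$, with a probability no smaller than about $e^{-{\rm const}\times\Omega^2t/\kappa_h}$. A protocol that repairs errors quickly must therefore sometimes destroy a good singlet. This resembles the trade-off between delay and false alarms in classical change detection [15].

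The constants in both theorems are loose, and our proof gives $c_1=1.3\times10^7$. A rough estimate in the Supplementary Information suggests a practical advantage only for $\Gamma/\Omega\lesssim10^{-7}$. The scheme is therefore not competitive at the scattering rates of Ref. [1], and would suit long-lived qubits driven by magnetic-field gradients [16].

In summary, autonomous pumping can maintain a Bell state with an error quadratically smaller than $C^{-1/2}$, up to a logarithm, and that logarithm cannot be avoided.

**METHODS SUMMARY** The Methods specify the master equation, the parameters of the scheme, and the protocols covered by Theorem 2. Both theorems are proved in the Supplementary Information.

## METHODS

### Master equation

Let $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\hat n=b^\dagger b$. In the rotating frame, $\dot\rho=\mathcal L\rho$ with $\mathcal L=\mathcal L_0+\mathcal L_p+\mathcal L_\Gamma$, where

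$$\mathcal L_0=-i[H,\cdot\,]+\kappa(\bar n+1)\mathcal D[b]+\kappa\bar n\,\mathcal D[b^\dagger]+w(\mathcal D[J_x]+\mathcal D[J_y]),$$

$$\mathcal L_p=\frac\gamma4\sum_{j=1,2}\ \sum_{\mu,\mu'\in\{\uparrow,\downarrow\}}\ \sum_{k=K}^{100K}\mathcal D\big[|\mu\rangle_j\langle\mu'|\,B_k\big].$$

Here $B_k$ is the part of $e^{i\eta(b+b^\dagger)}$ that removes exactly $k$ phonons, kept to all orders in $\eta$. The operator

$$W=\sum_{k=K}^{100K}B_k^\dagger B_k$$

is diagonal in $\hat n$ and satisfies $0\le W\le1$. The noise is $\mathcal L_\Gamma=\sum_i\mathcal D[M_i]$, with arbitrary spin operators $M_i$ and $\Gamma=\|\sum_iM_i^\dagger M_i\|$.

As in the master equation of Ref. [1], sidebands are resolved, the pumped excited levels are eliminated, and recoil enters only through the heating parameters. We also assume a single mode, equal couplings on the two ions, balanced branching, and prompt repumping of any leakage.

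The force must be uniform over the excursion of the ions, as it is for a magnetic gradient. A Raman force would need its difference wave vector reduced by a factor of order $K$. This increases $\Gamma/\Omega$ by one further logarithm.

### Parameters

For a positive integer $K$, set

$$\alpha=\frac{2\Omega}{\kappa}=\frac{10K}{\eta},\qquad t_w=\frac{10}\kappa,\qquad w=\frac1{t_w},\qquad\gamma=\frac1{2t_w},\qquad\lambda=\frac\gamma{1000},$$

$$\Lambda=\min\Big\{K,\ \frac{\alpha^2}{600(\bar n+1)}\Big\}.$$

We prove that, for any initial spin state and thermal motion,

$$\epsilon(t)\le1.05\,(e^{-\lambda t}+\Gamma/\lambda)+2200\,e^{-\Lambda/2}.\tag{3}$$

The same bound holds as $t\to\infty$ from every initial state.

To obtain Theorem 1, put $\ell=2\ln(1/\Gamma\tau_0)$ and $K=\lceil60\eta\Omega\tau_0\ell\rceil$. Then $K\ge\ell$ and $600\,\Omega\tau_0\ell\le\alpha\le610\,\Omega\tau_0\ell$. It follows that $\alpha^2/2$ is at least $600\ell(1+n_0)$ and at least $300\ell\alpha\kappa_h/\Omega$. Since $\bar n=n_0+\alpha\kappa_h/(2\Omega)$, this gives $\Lambda\ge\ell$ and $e^{-\Lambda/2}\le\Gamma\tau_0$. Finally $1/\lambda=10^4\alpha/\Omega$, so Eq. (3) yields Eq. (1).

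### Protocols covered by the lower bound

Each ion has finitely many levels, two of which define $|S\rangle$. The *controller* consists of the mode and any ancillas, such as coolant ions or a stored measurement record. The generator is a sum of the following terms:

1. The Hamiltonian $\sum_j(A_jb^\dagger+A_j^\dagger b)$, where $A_j$ acts on ion $j$ and $\|A_j\|\le\Omega$.
2. Heating, $\kappa_h(\mathcal D[b]+\mathcal D[b^\dagger])$.
3. Arbitrary Lindblad generators on ion 1, on ion 2, and on the controller. The first includes $\mathcal D[M]$.
4. Common classical noise $\mathcal D[h_1+h_2]$, with $h_j$ Hermitian on ion $j$.
5. Commands, in which a jump of the controller is accompanied by an arbitrary channel on each ion.

Everything except $M$ and $\kappa_h$ may vary piecewise continuously in time. The class contains our scheme, in which $\mathcal L_p$ is a command, and the sideband models of Refs. [1–4, 7]. It does not cover feedback on photons emitted by the qubit ions [6], or encoded target states.

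We work with a finite-dimensional controller, with $b$ an arbitrary matrix. No constant depends on the dimension. The proof therefore also covers any oscillator dynamics that is the limit of its truncations at finite times.

## Supplementary Information

Let $P=|S\rangle\langle S|$ and $Q=1-P$, so that $\epsilon=\langle Q\rangle$. We first give a heuristic rate model, which the proofs do not use. We then prove Eq. (3), and finally Theorem 2.

### Rate Model

For weak pumping, let $\delta$ be the thermal average of $W$ and $\beta$ its average in the triplet manifold. The singlet is prepared at rate $\gamma\beta/4$ and lost at a rate of about $\Gamma+3\gamma\delta/4$. Thus

$$\epsilon\approx\frac{4\Gamma}{\gamma\beta}+\frac{3\delta}{\beta}.$$

As an illustration, take $\eta=0.18$, $\bar n=1$, $K=4$, $\alpha=20$ and $\gamma=\kappa/4$, so that $\kappa_h\approx\Omega/10$. Then $\delta\approx(\eta^2\bar n)^K/K!\approx5\times10^{-8}$. For slow mixing, the classical Doppler distribution gives $\beta\approx\frac2{3\pi}\arccos\frac K{2\eta\alpha}\approx0.2$. The decoherence error is then of order $10^3\,\Gamma/\Omega$, which falls below $C^{-1/2}$ for $\Gamma/\Omega\lesssim10^{-7}$. These numbers are estimates only.

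### Motional Excitation

Equation (3) is trivial for $\Lambda<1$, so assume $\Lambda\ge1$. Define

$$u_1=300\Lambda/\alpha^2,\qquad u_2=2e^{-10}u_1,\qquad\Theta=e^{-0.6\Lambda}(1+u_2)^{\hat n}.$$

Note that $(\bar n+1)u_1\le1/2$. All unwanted terms below will be bounded by $\Theta$, so we first show that its mean is small.

Let $V=(1+u)^{\hat n}$ with $0\le u\le u_2$. Pumping only removes phonons, so $\mathcal L_p^\dagger V\le0$. Terms that act only on the spins give zero. Cooling and heating contribute

$$\kappa u\,[-(1-\bar nu)\,b^\dagger Vb+\bar nV].$$

Because $J_z^2\le1$, the force contributes

$$i\Omega uJ_z(Vb-b^\dagger V)\le\Omega u\,(c\,b^\dagger Vb+V/c)$$

for any $c>0$. We choose $c=(1-\bar nu)/\alpha$.

Put $g(u,t)=\langle V\rangle$, so that $\partial_ug=\langle b^\dagger Vb\rangle$, and let

$$g_*(u)=(1-\bar nu)^{-2}\exp\frac{\alpha^2u}{1-\bar nu}.$$

Adding the contributions gives

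$$\Big[\partial_t+\tfrac12\kappa u(1-\bar nu)\,\partial_u\Big]\frac g{g_*}\le0.$$

This inequality also holds in every Fock-space truncation, so the bounds derived from it pass to the full oscillator by Fatou's lemma.

The ratio $g/g_*$ does not increase along the characteristics, and these tend to $u=0$ when followed backwards in time. For thermal initial motion, $g(u,0)=(1-\bar nu)^{-1}\le g_*$, so $g\le g_*$ at all times. For any initial state with bounded phonon number, $\limsup_tg/g_*\le1$.

Since $\bar nu_2\le e^{-10}$ and $\alpha^2u_2=600e^{-10}\Lambda$, we have $g_*(u_2)\le1.001\,e^{0.028\Lambda}$. Therefore

$$\langle\Theta\rangle\le e^{-\Lambda/2},\tag{4}$$

at all times in the first case and asymptotically in the second.

### Depumping of the Singlet

Let $p_n(k)=|\langle n-k|e^{i\eta(b+b^\dagger)}|n\rangle|^2$ for all integers $k\le n$. The eigenvalues of $W$ are $W_n=\sum_{k=K}^{100K}p_n(k)$. Normal ordering of the displacement operators gives

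$$\sum_kp_n(k)e^{\theta k}=e^{\eta^2(e^{-\theta}-1)}\sum_{j=0}^n\binom nj\frac{z^j}{j!},\qquad z=4\eta^2\sinh^2\frac\theta2.\tag{5}$$

Take $\theta=\Lambda/K\le1$. Then $z\le1.09\,\eta^2\theta^2$, so $z/u_1\le0.37\Lambda$. Using $z^j/j!\le u_1^je^{z/u_1}$ and Markov's inequality, we obtain

$$W\le e^{-0.63\Lambda}(1+u_1)^{\hat n}.$$

In the singlet sector, $\mathcal L_0$ is plain thermal damping. Over a time $t$ it maps the observable $(1+u)^{\hat n}$ to

$$\frac1{1-uN}\Big(1+\frac{ue^{-\kappa t}}{1-uN}\Big)^{\hat n},\qquad N=\bar n(1-e^{-\kappa t}).$$

Define $O_s=e^{s\mathcal L_0^\dagger}(PW)$. It equals $P$ times a function of $\hat n$ with values in $[0,1]$. Since $u_1N\le1/2$,

$$O_{t_w}\le2\Theta.\tag{6}$$

### Entanglement Preparation

Define $O'_s=e^{s\mathcal L_0^\dagger}(QW)$, so that $0\le O'_s\le Q$. We show that

$$O'_{t_w}\ge0.0158\,Q-0.006\,\Theta.\tag{7}$$

*Fock states near the displaced amplitude are bright.* Let $r_n=(\sqrt n+\sqrt{n+1})/2$, so that $n+\frac14\le r_n^2\le n+\frac12$. Suppose $\alpha/2\le r_n\le3\alpha/2$.

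By Eq. (5), the variable $y=k+\eta^2$ has mean zero, variance $v=\eta^2(2n+1)$, and fourth moment $\mu_4=\frac32v^2+v+\frac32\eta^4$. In the chosen range, $50K^2\le v\le451K^2$, and hence $\mu_4\le1.53v^2$. Hölder's inequality gives

$$\mathbb E\max(y,0)=\tfrac12\mathbb E|y|\ge\frac{v^{3/2}}{2\sqrt{\mu_4}}\ge0.404\sqrt v.$$

Splitting the same expectation into $k<K$, $K\le k\le100K$ and $k>100K$ gives

$$\mathbb E\max(y,0)\le K+\sqrt{vW_n}+\frac{\mu_4}{(100K)^3}\le(0.157+\sqrt{W_n})\sqrt v.$$

Thus $W_n\ge0.06$.

*An operator bound.* Let $a$ be complex with $3\alpha/4\le|a|\le\alpha$. Outside the range above, $|r_n-|a||\ge\alpha/4$. For every $n$ we therefore have $W_n\ge0.06\,[1-16(r_n-|a|)^2/\alpha^2]$.

The inequality $2|\psi_n\psi_{n+1}|\le|\psi_n|^2+|\psi_{n+1}|^2$ for Fock amplitudes implies $a^*b+ab^\dagger\le2|a|\,r_{\hat n}$. Consequently,

$$W\ge0.06\Big[1-\frac{16}{\alpha^2}\Big((b-a)^\dagger(b-a)+\frac12\Big)\Big].\tag{8}$$

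*Triplets reach this amplitude.* The generator $\mathcal L_0^\dagger$ preserves observables that are diagonal in the triplet label $m=J_z$. On them it describes a classical chain with jumps $0\leftrightarrow\pm1$, each at rate $w$, together with a damped mode driven by the force $\Omega m(t)$. So $O'_{t_w}$ is an average of positive operators over histories of $m$.

Call a history *good* if it stays at $m=\pm1$ throughout, or if it starts at $0$ and makes exactly one jump, before $0.7t_w$. The probability of a good history is $1/e$ from $m=\pm1$. From $m=0$ it is $2(1-e^{-0.7})/e>1/e$.

A good history displaces the mode by some $a$ with $(1-e^{-1.5})\alpha\le|a|\le\alpha$, so Eq. (8) applies. Along that history, $(b-a)^\dagger(b-a)$ evolves to $e^{-10}\hat n+\bar n(1-e^{-10})$. Put $n_*=e^{10}\alpha^2/64$. Since $\alpha^2\ge600(\bar n+1)$, the evolved $W$ is at least

$$0.06\,\big[0.72-\tfrac14(\hat n/n_*-1)\big].$$

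Finally, $n_*\ln(1+u_2)\ge9\Lambda$, and therefore

$$\hat n/n_*-1\le e^{9\Lambda(\hat n/n_*-1)}\le\Theta.$$

Keeping weight $1/e$ of good histories and discarding the other positive terms proves Eq. (7).

### Approach to the Steady State

Define the bounded operators

$$Y=\int_0^{t_w}e^{\lambda s}O_s\,ds,\qquad Z=\int_0^{t_w}e^{-\gamma s/2}O'_s\,ds,\qquad X=Q+\gamma Y-\frac\gamma{12}Z.$$

They satisfy $\frac{23}{24}Q\le X\le1$ and $X\le Q+\gamma Y$. Write $\mathcal G=\mathcal L_0^\dagger+\mathcal L_p^\dagger$.

Randomizing either spin gives singlet probability $1/4$, whatever the input. Hence

$$\mathcal GQ=\gamma\big(\tfrac34PW-\tfrac14QW\big),\qquad\mathcal L_p^\dagger O_s\le\tfrac14\gamma W.$$

Dropping the positive jump term and using $\{A,B\}\le A^2+B^2$ gives

$$\mathcal L_p^\dagger O'_s\ge-\tfrac\gamma2\{QW,O'_s\}\ge-\tfrac\gamma2(QW+O'_s).$$

We integrate the $\mathcal L_0^\dagger$ terms by parts and use $\gamma t_w=1/2$:

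$$\mathcal GY\le e^{\lambda t_w}O_{t_w}-PW-\lambda Y+\tfrac18e^{\lambda t_w}W,$$

$$\mathcal GZ\ge e^{-1/4}O'_{t_w}-\tfrac54QW.$$

In $\mathcal GX/\gamma$, the coefficient of $PW$ is $-\frac14+\frac18e^{\lambda t_w}$, and that of $QW$ is $-\frac7{48}+\frac18e^{\lambda t_w}$. Both are negative because $\lambda t_w=1/2000$. Equations (6) and (7), with $0.0158\,e^{-1/4}/12>10^{-3}$, then give

$$\mathcal GX\le-\lambda(Q+\gamma Y)+2.1\gamma\Theta\le-\lambda X+2.1\gamma\Theta.$$

The noise contributes at most $\|\mathcal L_\Gamma^\dagger(X-\frac12)\|\le\Gamma$. Therefore

$$\frac{d\langle X\rangle}{dt}\le-\lambda\langle X\rangle+\Gamma+2.1\gamma\langle\Theta\rangle.$$

Together with Eq. (4), this proves Eq. (3).

Any initial state is a trace-norm limit of states with bounded phonon number, and the evolution contracts trace distance. The long-time bound thus holds for every initial state, including every stationary state. A stationary state exists because Eq. (4) makes the time-averaged states relatively compact. This completes the proof of Theorem 1.

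### Heating Processes

We now let $\mathcal L$ be any protocol in the class of Theorem 2. As a mathematical device, we attach three copies $a,b,c$ of ion 1 and three copies $a',b',c'$ of ion 2 to a single controller. Each copy has its own local generator and the same coupling to the mode. Common noise fields and commands act on all copies.

Choose any *pair*, consisting of one unprimed and one primed ion. On an observable $G$ of this pair and the controller, the enlarged generator acts as

$$\mathcal L^\dagger G+\sum_{q=x,p}F_q\,\nabla_qG,\qquad\nabla_qG=i[q,G].$$

Here $x$ and $p$ are the quadratures of the mode, and $F_q$ are Hermitian operators on the other four ions. If $A$ is the sum of their coupling operators, then

$$F_x^2+F_p^2=AA^\dagger+A^\dagger A\le32\Omega^2.$$

Put $I=32\Omega^2/\kappa_h$. The next lemma says that heating masks these extra forces. It is a quantum counterpart of Wang's Harnack inequality [17] and uses the same semigroup interpolation.

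**Lemma 1.** *Let $\Pi$ be a projector on the pair, and let $\tilde\pi$ be its probability after a time $t$ in the enlarged system. Let $\pi$ be its probability under the original protocol, started from the same reduced state of pair and controller. Then*

$$\pi^2\le e^{It}\tilde\pi,\qquad\tilde\pi^2\le e^{It}\pi.$$

*Proof.* For Hermitian $G$, the expression $\mathcal L^\dagger(G^2)-\{G,\mathcal L^\dagger G\}$ equals $\sum_L[G,L]^\dagger[G,L]$, summed over the jump operators. The heating term is $\kappa_h(\mathcal D[x]+\mathcal D[p])$, so

$$\mathcal L^\dagger(G^2)-\{G,\mathcal L^\dagger G\}\ge\kappa_h\sum_q(\nabla_qG)^2.\tag{9}$$

Let $E_s$ be $\Pi$ evolved backwards for a time $s$ under the original protocol, so that $\partial_sE=\mathcal L^\dagger E$. Let $\langle\cdot\rangle_s$ denote the expectation in the enlarged system at time $t-s$. Each $F_q$ commutes with $E$ and with $\nabla_qE$. By Eq. (9) and completing the square,

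$$\frac d{ds}\langle E^2\rangle_s\le-\sum_q\big\langle\kappa_h(\nabla_qE)^2+F_q\{E,\nabla_qE\}\big\rangle_s\le I\langle E^2\rangle_s.$$

At $s=0$ the expectation equals $\tilde\pi$, and at $s=t$ it is at least $\pi^2$. This proves the first inequality.

For the second, take $G=(E+\xi)^{1/2}$ with $\xi>0$, and set

$$R=\partial_sG-\mathcal L^\dagger G-\sum_qF_q\nabla_qG+\sum_q\frac{F_q^2G}{2\kappa_h}.$$

Since $\{G,\partial_sG\}=\mathcal L^\dagger(G^2)$, Eq. (9) gives

$$\{G,R\}\ge\sum_q\Big(\sqrt{\kappa_h}\,\nabla_qG-\frac{F_qG}{\sqrt{\kappa_h}}\Big)^2\ge0.$$

Thus $R=\int_0^\infty e^{-yG}\{G,R\}e^{-yG}dy\ge0$, and so $\frac d{ds}\langle G\rangle_s\ge-\frac I2\langle G\rangle_s$. At $s=0$ the expectation is at least $\tilde\pi$. At $s=t$ it is at most $\sqrt{\pi+\xi}$. Letting $\xi\to0$ finishes the proof. ∎

### Recovery Requires Depumping

Put $\hat M=M/\sqrt{\Gamma_1}$ and $|T\rangle=\hat M|S\rangle$, which is a normalized triplet state. Fix a controller state $\sigma$ and a time interval of length $t$. Under the original protocol, define two probabilities:

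- $f$ is the probability that $|S\rangle\langle S|\otimes\sigma$ ends outside the singlet.
- $r$ is the probability that $|T\rangle\langle T|\otimes\sigma$ ends in the singlet.

**Lemma 2.** $r^2\le29\,e^{3It/2}\sqrt f.$

*Proof.* Let $U$ be an isometric dilation of the enlarged evolution, acting on the six ions with the controller started in a purification of $\sigma$. By Lemma 1, any pair that starts in the singlet ends outside it with probability at most $d=e^{It/2}\sqrt f$. This holds whatever the state of the other four ions.

On the ions $a,a',b,b'$, define

$$|s\rangle=|S\rangle_{aa'}|S\rangle_{bb'},\qquad|s'\rangle=|S\rangle_{ab'}|S\rangle_{ba'}.$$

Direct expansion shows that $|s\rangle-|s'\rangle=|S\rangle_{ab}|S\rangle_{a'b'}$, so $\langle s|s'\rangle=1/2$. Because $\hat M$ is traceless, $\hat M_a+\hat M_b$ annihilates this difference:

$$(\hat M_a+\hat M_b)|s\rangle=(\hat M_a+\hat M_b)|s'\rangle.\tag{10}$$

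Let $|\chi\rangle=\frac43(|s\rangle-\frac12|s'\rangle)$. This vector has total spin zero and satisfies

$$\langle\chi|s\rangle=1,\qquad\langle\chi|s'\rangle=0,\qquad\|\chi\|=2/\sqrt3,\qquad\|\chi-s\|=1/\sqrt3.$$

Projecting a spin-zero vector of four qubits onto the singlet of one pair leaves the other pair in a singlet. Hence

$$P_{aa'}|\chi\rangle=P_{bb'}|\chi\rangle=|s\rangle,\qquad P_{ab'}|\chi\rangle=P_{ba'}|\chi\rangle=0.$$

Write $|s_0\rangle=|s\rangle|S\rangle_{cc'}$. For $j=a,b,c$, define $\varphi_j=\langle s_0|U\hat M_j|s_0\rangle$, which is a vector of the controller and environment. Tensor Eq. (10) with $|S\rangle_{cc'}$, apply $U$, and contract with $\langle\chi|\langle S|_{cc'}$.

In each term on the left, one of the pairs $aa'$, $bb'$ starts in the singlet. The two terms therefore differ from $\varphi_a$ and $\varphi_b$ by at most $\sqrt{d/3}$ each. In each term on the right, one of the pairs $ab'$, $ba'$ starts in the singlet. These terms have norm at most $2\sqrt{d/3}$ each. Consequently,

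$$\|\varphi_a+\varphi_b\|\le2\sqrt{3d}.$$

The same bound holds for the other two sums. The identity

$$2\varphi_a=(\varphi_a+\varphi_b)+(\varphi_a+\varphi_c)-(\varphi_b+\varphi_c)$$

then gives $\|\varphi_a\|^2\le27d$.

Now start the enlarged system in $\hat M_a|s_0\rangle$. All three pairs $aa'$, $bb'$, $cc'$ end in singlets with probability at most $27d$. At least one of $bb'$, $cc'$ leaves its singlet with probability at most $2d$. So $aa'$ ends in the singlet with probability at most $29d$, and Lemma 1 gives $r^2\le29\,e^{It}d$. ∎

### Lower Bound on the Error

Equation (2) is trivial for $\epsilon\ge\epsilon_0$, so assume $0<\epsilon<\epsilon_0$. Consider a time $t$ before the end of the interval in Theorem 2. Let $\rho$ be the state at that time, and write $P\rho P/\mathrm{tr}(P\rho)=P\otimes\sigma$.

We have $P\rho P\le2\rho+2Q\rho Q$, and the error is at most $\epsilon$ both then and at the end. Hence $f\le4\epsilon/(1-\epsilon)\le5\epsilon$. Lemma 2 gives

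$$r\le8.1\,\epsilon^{1/4}e^{3It/4}.$$

In particular, $r\le1/4$ for all

$$t\le\tau=\min\Big\{\frac{\ln(\epsilon_0/\epsilon)}{3I},\ \frac1{10\Gamma_1}\Big\}.$$

The gentle-measurement inequality [18] gives $\|\rho-P\otimes\sigma\|_1\le2\sqrt\epsilon$. Since $M^\dagger M\le2\Gamma_1$, the operator $M\rho M^\dagger$ lies within trace norm $4\Gamma_1\sqrt\epsilon$ of $\Gamma_1|T\rangle\langle T|\otimes\sigma$.

Now expand the final state according to the time of the last $M$ jump. Evolution without further $M$ jumps retains a weight of at least $e^{-2\Gamma_1t}$. It is also dominated by the full evolution, so it returns a weight of at most $r$ to the singlet. Therefore

$$\epsilon\ge\Gamma_1\int_0^\tau\Big(e^{-2\Gamma_1t}-\frac14-4\sqrt\epsilon\Big)dt\ge\frac{\Gamma_1\tau}2.$$

The value $\tau=1/(10\Gamma_1)$ would force $\epsilon\ge1/20$, contrary to our assumption. Hence $\tau=\ln(\epsilon_0/\epsilon)/(3I)$, which gives Eq. (2) and proves Theorem 2.

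### Summary and Results

Let $C_1=\Omega^2/(\Gamma_1\kappa_h)$. If $\epsilon\le\ln C_1/C_1$, then $\ln(\epsilon_0/\epsilon)\ge(1-o(1))\ln C_1$. In every case, Eq. (2) thus gives

$$\epsilon\ge(1-o(1))\,\frac{\ln C_1}{192\,C_1}\qquad(C_1\to\infty).$$

In Eq. (1),

$$\Gamma\tau_0=\frac1C\Big[1+\frac{\Omega}{\kappa_h}\Big(\frac1\eta+\sqrt{n_0}\Big)\Big].$$

For dephasing or spin-flip noise, with the other parameters fixed, the optimal steady-state error is therefore of order exactly $\ln C/C$ as $\Gamma\to0$. Time-independent global fields attain it. The best constant remains open, as does the uniform dependence on $\kappa_h$ when $\kappa_h\ll\Omega$.

## References

1. Y. Lin *et al.*, Nature **504**, 415 (2013); arXiv:1307.4443.
2. K. P. Horn, F. Reiter, Y. Lin, D. Leibfried and C. P. Koch, New J. Phys. **20**, 123010 (2018).
3. D. C. Cole *et al.*, Phys. Rev. Lett. **128**, 080502 (2022).
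4. M. Malinowski *et al.*, Phys. Rev. Lett. **128**, 080503 (2022).
5. E. Rosenfeld, R. Riedinger, J. Gieseler, M. Schuetz and M. D. Lukin, Phys. Rev. Lett. **126**, 250505 (2021).
6. C. D. B. Bentley, A. R. R. Carvalho, D. Kielpinski and J. J. Hope, Phys. Rev. Lett. **113**, 040501 (2014).
7. X.-Q. Shao, "Engineering steady entanglement for trapped ions at finite temperature by dissipation," arXiv:2207.05932.
8. M. J. A. Schuetz, G. Giedke, L. M. K. Vandersypen and J. I. Cirac, Phys. Rev. A **95**, 052335 (2017).
9. M. J. Kastoryano, F. Reiter and A. S. Sørensen, Phys. Rev. Lett. **106**, 090502 (2011).
10. Z. Leghtas *et al.*, Phys. Rev. A **88**, 023849 (2013); S. Shankar *et al.*, Nature **504**, 419 (2013).
11. D. B. Hume *et al.*, Phys. Rev. Lett. **107**, 243902 (2011).
12. M. Kasevich and S. Chu, Phys. Rev. Lett. **69**, 1741 (1992).
13. W. Qin *et al.*, Phys. Rev. Lett. **120**, 093601 (2018); W. Ge *et al.*, Phys. Rev. Lett. **122**, 030501 (2019).
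14. D. Kafri and J. M. Taylor, arXiv:1311.4558; A. Li, D. Miki and Y. Chen, arXiv:2605.26215.
15. G. Lorden, Ann. Math. Statist. **42**, 1897 (1971).
16. C. Ospelkaus *et al.*, Nature **476**, 181 (2011).
17. F.-Y. Wang, Probab. Theory Relat. Fields **109**, 417 (1997).
18. M. M. Wilde, *Quantum Information Theory*, 2nd ed. (Cambridge University Press, 2017), Sec. 9.4.
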